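\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Toughness conditions for existence of a spanning $k$-trail\\ in a $2K_2$-free graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chv\'atal's Toughness Conjecture asserts that large enough toughness forces a hamiltonian cycle. At smaller toughness one can still look for a spanning {\em $k$-walk}, i.e., a closed walk visiting each vertex at least once and at most $k$ times, or for a spanning {\em $k$-trail}, i.e., such a walk with no repeated edge. Mou and Pasechnik showed that every $\frac1{k-1}$-tough $2K_2$-free graph has a spanning $k$-walk. Later, Chen, Ellingham, Saito and Shan showed that every $\frac32$-tough $2K_2$-free graph on at least three vertices has a spanning $2$-trail, and conjectured that $\frac32$ can be replaced with $\frac54$.

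We prove this conjecture and find the exact thresholds for all $k\geq 2$: in a $2K_2$-free graph on at least three vertices, toughness $\frac{2k+1}{2k}$ forces a spanning $k$-trail, and toughness $\frac{2k+1}{2k^2}$ forces a spanning $k$-walk. Neither constant can be lowered. The proof for trails gives priority to the vertices of low degree, as Kim, Kostochka and Luo do for spanning jellyfish. It first covers these vertices and then applies an analogue of Woodall's Hopping Lemma for closed trails.
\end{abstract}

\section{Introduction}

\subsection{Terminology and known results}

Graphs in this paper are finite and simple, unless called multigraphs. We write $d(v)$ for the degree of $v$ and $\alpha(G)$ for the independence number of $G$. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$. A graph $G$ is {\em $t$-tough} if $|S|\geq tc$ whenever $G-S$ has $c\geq 2$ components. Two disjoint edges are {\em joined} if $G$ has an edge between them, and $G$ is {\em $2K_2$-free} if every two disjoint edges are joined. In particular, every {\em split graph} (a graph whose vertices can be partitioned into a clique and an independent set) is $2K_2$-free.

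Chv\'atal~\cite{C} conjectured that for some constant $t_0$, all $t_0$-tough graphs on at least three vertices are hamiltonian. By~\cite{BBV}, any such constant is at least $9/4$. For $2K_2$-free graphs, Broersma, Patel and Pyatkin~\cite{BPP} proved the conjecture with $t_0=25$. The constant was lowered to $3$ by Shan~\cite{S}, to $2$ by Ota and Sanka~\cite{OS}, and very recently to the optimal value $3/2$ by Chen, Fan and Liu~\cite{CFL}.

Below $3/2$, one can ask for weaker spanning structures. In a closed walk $w_1\dots w_mw_1$, each of the $m$ positions is a {\em visit} to the vertex in that position. In a walk regarded as having a first and a last vertex, both of these positions count as visits. A {\em trail} is a walk with no repeated edge. A {\bf $k$-walk} is a closed walk with at most $k$ visits to each vertex, and a {\bf $k$-trail} is a $k$-walk that is a trail. We say {\em spanning} when every vertex is visited. Thus a spanning $1$-trail is a hamiltonian cycle, and $G$ has a spanning $k$-trail exactly when it has a connected spanning subgraph with all degrees in $\{2,4,\dots,2k\}$. The study of $k$-walks in tough graphs goes back to Jackson and Wormald~\cite{JW}.

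\begin{thm}[\cite{MP}]\label{mp}
For $k\geq 2$, every $\frac{1}{k-1}$-tough $2K_2$-free graph on at least two vertices has a spanning $k$-walk.
\end{thm}

Hasanvand~\cite{H} extended Theorem~\ref{mp} to all graphs. For trails, Chen, Ellingham, Saito and Shan proved the following conjecture of Mou and Pasechnik.

\begin{thm}[\cite{CESS}]\label{cess}
Every $\frac32$-tough $2K_2$-free graph on at least three vertices has a spanning $2$-trail.
\end{thm}

They also constructed $2K_2$-free graphs with toughness approaching $5/4$ and no spanning $2$-trail, and proposed that this is the true threshold.

\begin{conj}[\cite{CESS}]\label{conj}
Every $\frac54$-tough $2K_2$-free graph on at least three vertices has a spanning $2$-trail.
\end{conj}

The theorem of Chen, Fan and Liu strengthens the conclusion of Theorem~\ref{cess} but keeps its hypothesis. As far as we know, no constant below $3/2$ has been proved for $2$-trails. We determine the threshold for every $k\geq 2$.

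\begin{thm}\label{main}
For $k\geq 2$, every $\frac{2k+1}{2k}$-tough $2K_2$-free graph on at least three vertices has a spanning $k$-trail.
\end{thm}

\begin{cor}
Conjecture~\ref{conj} is true.
\end{cor}

We also obtain the exact form of Theorem~\ref{mp}. For example, the toughness needed for a spanning $2$-walk drops from $1$ to $5/8$.

\begin{thm}\label{walk}
For $k\geq 2$, every $\frac{2k+1}{2k^2}$-tough $2K_2$-free graph on at least two vertices has a spanning $k$-walk.
\end{thm}

At $k=1$, both expressions equal the threshold $3/2$ of~\cite{CFL}.

\begin{rem}\label{sharp}
The constants in Theorems~\ref{main} and~\ref{walk} are best possible for every $k$, even for split graphs.
\end{rem}

To see this, we extend the examples in~\cite{C,CESS}. Let $q,s\geq 1$ and $m=2kq+1$. Take a clique $U\cup Z$ with $|U|=q$ and $|Z|=m$. For each $z\in Z$, add a set $T_z$ of $s$ new vertices, each with neighborhood $U\cup\{z\}$. Every separating set contains $U$. If it contains $j$ vertices of $Z$, then its removal leaves at most $s\cdot\min\{j+1,m\}$ components. Since $(q+j)/(j+1)$ does not increase with $j$, the graph is $t$-tough for
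\[
t=\frac{q+m-1}{sm}=\frac{(2k+1)q}{s(2kq+1)},
\]
which tends to $\frac{2k+1}{2ks}$ as $q\to\infty$.

If $s=1$, then a spanning trail that is closed uses an edge between $T_z$ and $U$ for every $z$. If $s=k$, then the same holds for a spanning $k$-walk. Indeed, otherwise the edges between $T_z$ and $z$ would account for all $2k$ traversals allowed at $z$, and the walk could not leave $T_z\cup\{z\}$. In both cases edges incident with $U$ are traversed at least $m>2k|U|$ times, which is impossible in a $k$-walk.

\bigskip
The priority given to low-degree vertices in the proof of Theorem~\ref{main} comes from the work of Kim, Kostochka and Luo~\cite{KKL}. They single out a set $L$ of low-degree vertices, choose an extremal cycle that favors $L$, show that only isolated vertices lie outside it, and finish with a modified version of the Hopping Lemma of Woodall~\cite{W}. Their set $L$ is a clique, while ours is independent.

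Section~\ref{prelim} collects the basic tools. In Section~\ref{structure} we show that $L$ lies on a $k$-trail and that an extremal such trail leaves only isolated vertices. Section~\ref{proofmain} contains the hopping lemma for closed trails and completes the proof of Theorem~\ref{main}. Theorem~\ref{walk} is proved in Section~\ref{walks}.

\section{Preliminaries}\label{prelim}

Both theorems are trivial for complete graphs. If $G$ is noncomplete and $t$-tough, then its connectivity is at least $2t$, and
\begin{equation}\label{expand}
|N(A)|\geq t|A| \quad\text{for every independent set } A.
\end{equation}
For $|A|=1$ this follows from the connectivity. For $|A|\geq2$ it holds because $G-N(A)$ has at least $|A|$ components.

In an $n$-vertex graph $G$, call a vertex $v$ {\bf low} if $2d(v)\leq n-\alpha(G)$, and {\bf normal} otherwise. Let $L=L(G)$ be the set of low vertices.

\begin{lemma}[Ota and Sanka~\cite{OS}]\label{low}
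If $G$ is $2K_2$-free, then $L(G)$ is independent.
\end{lemma}

\begin{proof}
Let $uv\in E(G)$. The vertices adjacent to neither $u$ nor $v$, together with $u$, form an independent set. Hence $\alpha(G)\geq n-d(u)-d(v)+1$, so $u$ and $v$ are not both low.
\end{proof}

The next two tools generalize steps used for cycles in~\cite[Lemmas 2.4 and 2.5]{CFL}.

\begin{lemma}\label{weights}
Let $a,b$ be positive integers and let $I$ be an independent set in $G$ such that $b|N(A)|\geq a|A|$ for all $A\subseteq I$. Then $G$ contains a forest whose edges each have exactly one end in $I$ and carry positive integer weights, such that the total weight is $a$ at each vertex of $I$ and at most $b$ at each other vertex.
\end{lemma}

\begin{proof}
Apply Hall's Theorem to $a$ copies of each vertex of $I$ and $b$ copies of each vertex of $N(I)$. This gives nonnegative integer weights with the required totals. Choose them with as few positive edges as possible. A cycle of positive edges would have even length. Alternately adding and subtracting its least weight would preserve all totals and reduce the number of positive edges. So the positive edges form a forest.
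\end{proof}

\begin{lemma}\label{link}
Let $I$ be an independent set in a $2K_2$-free graph $G$, with $|I|\geq 2$. Let $P_1,\dots,P_m$ be walks of positive length that alternate between $V(G)-I$ and $I$, start and end outside $I$, and together visit each vertex of $I$ exactly once. Then $G$ has a closed walk that consists of all inner visits of these walks and some of their first and last visits.
\end{lemma}

\begin{proof}
Read indices modulo $m$. Suppose $P_i$ ends with $s,z$ and $P_{i+1}$ starts with $z',s'$, so that $s,s'\in I$. Since $|I|\geq2$, we have $s\neq s'$. If $z=z'$, identify these two visits. Otherwise the edges $sz$ and $z's'$ are joined, so $G$ contains one of
\begin{equation}\label{links}
zz',\qquad zs',\qquad sz'.
\end{equation}
Pass from $P_i$ to $P_{i+1}$ along this edge. In the second case omit the first visit of $P_{i+1}$, and in the third case omit the last visit of $P_i$. Doing this for all $i$ gives the closed walk.
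\end{proof}

We call the edge chosen in~\eqref{links} the {\bf link} between $z$ and $z'$.

\section{Structure of $G-H$ for an $L$-maximal trail $H$}\label{structure}

Throughout this section, $k\geq2$ and $G$ is a noncomplete $\frac{2k+1}{2k}$-tough $2K_2$-free graph.

\begin{definition}
A $k$-trail $H$ in $G$ is {\bf $L$-maximal} if
\begin{enumerate}[label={\rm (L\arabic*)}]
\item\label{L1} $L\subseteq V(H)$,
\item\label{L2} $|V(H)|$ is maximum among the $k$-trails satisfying \ref{L1}, and
\item\label{L3} $H$ has the fewest edges among the $k$-trails satisfying \ref{L1} and \ref{L2}.
\end{enumerate}
\end{definition}

Our aim in this section is the following.

\begin{lemma}\label{mainlem}
The graph $G$ has an $L$-maximal $k$-trail. For every such trail $H$, the graph $G-V(H)$ has no edges.
\end{lemma}

\subsection{Every independent set lies on a $k$-trail}

For an independent set $I$, an {\bf $I$-forest} is a forest $F$ in $G$ without isolated vertices such that each edge has exactly one end in $I$, each vertex of $I$ has degree $2$ in $F$, and $\Delta(F)\leq 2k$. A vertex of $F$ is {\em odd} or {\em even} according to its degree in $F$. For a leaf $a$, let $a^*$ be the unique vertex at distance two from $a$ in $F$. We call $F$ {\bf good} if some component has two leaves $a,b$ such that either $a^*\neq b^*$ or $a^*$ is even.

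\begin{claim}\label{good}
Let $I$ be independent with $|I|\geq2$, and let $F$ be a good $I$-forest. Then $G$ has a $k$-trail $H$ with $V(H)\subseteq V(F)$ that visits each even vertex $v$ exactly $d_F(v)/2$ times. In particular, $I\subseteq V(H)$.
\end{claim}

\begin{proof}
Let $a,b$ be leaves as in the definition, and let $P_1$ be the $a,b$-path in $F$. Delete its edges, and keep deleting the edges of a path between two vertices of odd degree until no edge is left. This partitions $E(F)$ into paths $P_1,\dots,P_m$ whose $2m$ ends are distinct and are exactly the odd vertices of $F$. Together these paths visit each vertex $v$ exactly $\lceil d_F(v)/2\rceil\leq k$ times, and all visits to even vertices are inner.

For an end $z$, let $z^*$ be the vertex at distance two from $z$ on the path that ends at $z$. For leaves, this agrees with the earlier notation. Two distinct ends $z,z'$ {\em conflict} if $z^*=z'$ or $(z')^*=z$. Conflicting ends are the two $F$-neighbors of a vertex of $I$. As $F$ is a forest, the graph of conflicts has no cycle. We show that
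\begin{equation}\label{order}
\parbox{13cm}{\em the paths can be oriented and cyclically ordered so that the last vertex of each path does not conflict with the first vertex of the next.}
\end{equation}
If $m=1$, then $P_1$ has at least four edges because $|I|\geq 2$, and \eqref{order} holds. Let $m\geq2$. Call a sequence of oriented paths a {\em chain} if no conflict occurs between the last vertex of one path and the first vertex of the next. Start with the one-term chains $P_2,\dots,P_m$. Given two chains, the four pairs formed by an extreme end of one and an extreme end of the other cannot all conflict. So, after reversals, the two chains can be concatenated. In this way we reach a single chain, with extreme ends $c$ and $d$.

The leaves $a$ and $b$ lie only on $P_1$, so $c^*,d^*\notin\{a,b\}$. Hence among $c$ and $d$, the end $a$ can conflict only with $a^*$, and $b$ only with $b^*$. If $a^*=b^*$, then this vertex is even and so is not an end. Therefore the conflicts between $\{a,b\}$ and $\{c,d\}$ form a matching. One of the pairings $\{ac,bd\}$ and $\{ad,bc\}$ thus contains no conflict, which proves~\eqref{order}.

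Apply Lemma~\ref{link} to the paths in this order. We get a $k$-walk with the required numbers of visits, and it remains to check that no edge is repeated. Consider the link between $z$ and $z'$, in the notation of~\eqref{links}. The edge $zz'$ is not in $F$, since it has no end in $I$. The edge $zs'$ is not in $F$, since the $F$-neighbors of $s'$ are $z'$ and $(z')^*$. The same argument applies to $sz'$. Finally, this link contains $z$ or $z'$ and no other end of a path, so the $m$ links are distinct.
\end{proof}

\begin{claim}\label{cover}
Every independent set $I$ of $G$ lies on a $k$-trail.
\end{claim}

\begin{proof}
Since $G$ is $2$-connected, a cycle suffices when $|I|\leq1$. So let $|I|\geq 2$. By~\eqref{expand}, Lemma~\ref{weights} applies with $a=2k+1$ and $b=2k$. In the resulting forest, the vertices outside $I$ have degree at most $2k$. Each edge has weight at most $2k$, so the vertices of $I$ have degree at least $2$. Deleting surplus edges at $I$ and then the isolated vertices gives an $I$-forest $F$.

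By Claim~\ref{good}, we may assume that $F$ is not good. Fix a component of $F$. There is an odd vertex $z$ such that $a^*=z$ for every leaf $a$ of this component, and $z$ is not itself a leaf. So the component consists of paths $zs_iz_i$, $1\leq i\leq j$, sharing only $z$, where $s_i\in I$, $j$ is odd, and $3\leq j\leq 2k-1$.

\medskip
{\bf Case 1:} $z_is_{i'}\in E(G)$ for some $i\neq i'$. By symmetry, let $z_1s_2\in E(G)$. Then $F-zs_2+z_1s_2$ is an $I$-forest. Its leaves $z_2$ and $z_3$ lie in one component and satisfy $z_2^*=z_1\neq z=z_3^*$. So this forest is good, and Claim~\ref{good} applies.

\medskip
{\bf Case 2:} $z_is_{i'}\notin E(G)$ for all $i\neq i'$. The edges $s_2z_2$ and $s_3z_3$ are joined, so $z_2z_3\in E(G)$. The edges $zs_1$ and $z_2z_3$ are joined, so by symmetry we may assume $zz_3\in E(G)$. The $(I-s_3)$-forest $F-\{s_3,z_3\}$ is good, because $z_1^*=z_2^*=z$ is even in it. By Claim~\ref{good}, some $k$-trail contains $I-s_3$, avoids $s_3$ and $z_3$, and visits $z$ exactly $(j-1)/2$ times. Since $1\leq (j-1)/2\leq k-1$, we can insert the triangle $zs_3z_3z$ at a visit to $z$. The result is a $k$-trail containing $I$.
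\end{proof}

\subsection{Proof of Lemma~\ref{mainlem}}

\begin{proof}[Proof of Lemma~\ref{mainlem}]
An $L$-maximal $k$-trail exists by Lemma~\ref{low} and Claim~\ref{cover}. Let $H$ be such a trail, and suppose that a component $Q$ of $G-V(H)$ has an edge. Let $A=N(V(Q))\subseteq V(H)$ and $B=V(H)-A$. Since $G$ is $2K_2$-free, $G-A-V(Q)$ has no edges. In particular, each vertex of $B$ is isolated in $G-A$.

Any two distinct vertices of $A$ are the ends of a path whose interior is nonempty and lies in $Q$. If an edge of $H$ had both ends in $A$, then replacing it with such a path would contradict~\ref{L2}. Hence $H$ alternates between $A$ and $B$.

Suppose that some $b\in B$ is visited more than once, and let $aba'$ be one passage of $H$ through $b$. As $H$ is a trail, $a\neq a'$. Replacing $aba'$ with a path through $Q$ again contradicts~\ref{L2}. So each vertex of $B$ is visited once, and $|B|\geq|A|$. Then $G-A$ has more than $|A|$ components, contrary to the toughness of $G$.
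\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{Hopping Lemma for closed trails}

Neither toughness nor $2K_2$-freeness is needed in this subsection. Let $k\geq 2$, and let $H$ be a $k$-trail, with a fixed direction, in an arbitrary graph $G$. Let $y\notin V(H)$ and $X=N(y)\cap V(H)$. We assume that $|X|\geq2$ and that
\begin{enumerate}[label={\rm (T\arabic*)}]
\item\label{T1} no $k$-trail has vertex set $V(H)\cup\{y\}$, and
\item\label{T2} no $k$-trail with vertex set $V(H)$ has fewer edges than $H$.
\end{enumerate}
A vertex of $H$ is {\bf single} if $H$ visits it once, and {\bf repeated} otherwise. For a single vertex $x$, let $x^-$ and $x^+$ be its predecessor and successor on $H$.

\begin{definition}
The {\bf hop} from a visit to a vertex $x\in X$ is the part of $H$ that starts at this visit and stops at the first later visit to a vertex that is single or belongs to $X$.
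\end{definition}

Thus the inner vertices of a hop are repeated and lie outside $X$, and different hops share no edge.

\begin{definition}
A trail with first and last vertex in $X$ is a {\bf hopping trail} if it has vertex set $V(H)$, visits each vertex at most $k$ times, and has fewer edges than $H$.
\end{definition}

\begin{claim}\label{nohop}
There is no hopping trail.
\end{claim}

\begin{proof}
If its ends were distinct, then closing it through $y$ would contradict~\ref{T1}. If they were equal, then it would contradict~\ref{T2}.
\end{proof}

\begin{lemma}[Hopping Lemma for closed trails]\label{hopping}
Under the assumptions above, the following statements hold.
\begin{enumerate}[label={\rm (M\arabic*)}]
\item\label{M1} No vertex outside $X$ occurs twice on one hop, or on two different hops.
\item\label{M2} Each hop ends at a single vertex outside $X$.
\item\label{M3} The last vertices of the hops are distinct and, together with $y$, form an independent set.
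\item\label{M4} If $x\in X$ is single and has a neighbor $v\notin X$ on a hop that does not start at $x$, then $v=x^-$.
\item\label{M5} No two single vertices of $X$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a vertex outside $X$ occurs twice on one hop. Among the subwalks of this hop between two occurrences of a vertex outside $X$, take a shortest one. All its vertices are repeated, and deleting it from $H$ removes exactly one visit to each of them. This contradicts~\ref{T2}.

Now let $R$ and $R'$ be different hops, starting at $x$ and $x'$ respectively, where possibly $x=x'$. Take vertices $v,v'\notin X$ on $R$ and $R'$ respectively. Let $R_0$ and $R_0'$ be the initial parts of these hops ending at $v$ and $v'$. Then $H$ is the concatenation of $R_0,S,R_0',S'$, where $S$ goes from $v$ to $x'$ and $S'$ goes from $v'$ to $x$.

If $R$ and $R'$ share a vertex outside $X$, let $v=v'$ be the first such vertex on $R$. The inner vertices of $R_0$ and $R_0'$ are then all distinct, and each is repeated. So each of them is still visited by $S$ or $S'$. The reverse of $S$ followed by $S'$ is therefore a hopping trail, contrary to Claim~\ref{nohop}. This proves~\ref{M1}.

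Suppose that a hop ends at a vertex of $X$. It is not all of $H$, since $|X|\geq2$. Its inner vertices are repeated and, by~\ref{M1}, distinct. Deleting its edges and inner visits from $H$ leaves a hopping trail. This proves~\ref{M2}.

By~\ref{M1} and~\ref{M2}, the last vertices of the hops are distinct and are not adjacent to $y$. Suppose that two of them, $v$ and $v'$, are adjacent, and use the notation above with $R_0=R$ and $R_0'=R'$. The vertices $v$ and $v'$ are single and outside $X$, while each of their predecessors is repeated or in $X$. Hence neither is the predecessor of the other, and $vv'\notin E(H)$. Follow the reverse of $S$, then the edge $vv'$, and then $S'$. We have removed at least two edges of $H$ and added one, and by~\ref{M1} every vertex of $H$ is still visited. So this is a hopping trail, which proves~\ref{M3}.

Let $x$ and $v$ be as in~\ref{M4}, and let the hop containing $v$ start at $x'\neq x$. If $xv\notin E(H)$, then replace the part of this hop from $x'$ to $v$ with the path $x'yxv$. No vertex is lost, and $x$ is now visited twice. As $k\geq2$, this contradicts~\ref{T1}. So $v\in\{x^-,x^+\}$. Since $x^+$ lies on the hop from $x$, \ref{M1} gives $v\neq x^+$. This proves~\ref{M4}.

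Finally, let $x,x'\in X$ be single and adjacent. By~\ref{M2}, $xx'\notin E(H)$. Adding the triangle $xyx'x$ to $H$ contradicts~\ref{T1}, which proves~\ref{M5}.
\end{proof}

\begin{rem}
As in~\cite{W,KKL}, the lemma rests on excluding a spanning route through $V(H)$ with both ends in $X$. There, one hops over vertices that can be exchanged with vertices outside the cycle, and the sets are enlarged in rounds. Here we hop over spare visits, in the spirit of the usual shortcutting of $k$-walks (see~\cite{JW}). One round will be enough, because almost every vertex of $X$ starts at least two hops.
\end{rem}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $G$ is noncomplete. Let $n=|V(G)|$ and $\alpha=\alpha(G)$. Take an $L$-maximal $k$-trail $H$, and suppose that $y\notin V(H)$. By Lemma~\ref{mainlem}, $X=N(y)$ is contained in $V(H)$, and $|X|\geq 2$ since $G$ is $2$-connected. Conditions~\ref{T1} and~\ref{T2} follow from~\ref{L2} and~\ref{L3}, so Lemma~\ref{hopping} applies.

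\begin{claim}\label{twosingle}
At most two vertices of $X$ are single.
\end{claim}

\begin{proof}
Suppose that $x_1,x_2,x_3\in X$ are distinct and single. Call a hop {\em short} if it has one edge, and {\em long} otherwise. By~\ref{M2}, the last edge of a long hop has both ends outside $X$. This edge is joined to $yx_i$, so $x_i$ is adjacent to one of its ends. By~\ref{M4},
\begin{equation}\label{long}
\mbox{\em a long hop that does not start at $x_i$ contains $x_i^-$, and $x_i^-\notin X$.}
\end{equation}
If there were two long hops, then some $x_i$ would start neither of them, and~\eqref{long} would contradict~\ref{M1}. So there is at most one long hop, and we may assume that the hops from $x_1$ and $x_2$ are short.

Write $u_i=x_i^+$. Suppose that the hops from $x_i$ and $x_j$ are short, where $i\neq j$. Then the edges $x_iu_i$ and $x_ju_j$ are disjoint, and hence joined. By~\ref{M3} and~\ref{M5}, neither $u_iu_j$ nor $x_ix_j$ is an edge. So~\ref{M4} gives
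\begin{equation}\label{next}
u_i=x_j^-\quad\text{or}\quad u_j=x_i^-.
\end{equation}
By symmetry, let $u_1=x_2^-$. By~\eqref{long}, any long hop would contain $u_1$, which already lies on the short hop from $x_1$. Thus all hops are short, and~\eqref{next} holds for all three pairs.

Each $u_i$ is single, so it precedes at most one $x_j$. It follows that $u_2=x_3^-$ and $u_3=x_1^-$. Now consider the disjoint edges $x_1u_1$ and $u_2x_3$. We have $x_1x_3\notin E(G)$ by~\ref{M5} and $u_1u_2\notin E(G)$ by~\ref{M3}. Also $x_1u_2,x_3u_1\notin E(G)$ by~\ref{M4}, since $u_2\neq x_1^-$ and $u_1\neq x_3^-$. So these two edges are not joined, a contradiction.
\end{proof}

Each visit to $X$ starts one hop. By Claim~\ref{twosingle} there are at least $2d(y)-2$ hops, and so~\ref{M3} yields
\[
\alpha\geq 2d(y)-1.
\]
On the other hand, \eqref{expand} applied to a maximum independent set gives $n-\alpha\geq\alpha+1$. The vertex $y$ is normal by~\ref{L1}, so
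\[
2d(y)\geq n-\alpha+1\geq\alpha+2.
\]
These two inequalities are incompatible. Hence $H$ is spanning.
\end{proof}

\section{Existence of spanning $k$-walks}\label{walks}

Under the hypothesis of Theorem~\ref{walk}, an independent set may contain more than half of the vertices, and the degree count above is not available. We therefore replace $L$ with a maximum independent set $I$, and favor vertices with few neighbors in $I$. This way of comparing vertices is taken from~\cite[Lemma 2.7]{CFL}.

\begin{lemma}\label{extendwalk}
Let $k\geq2$, and let $I$ be a maximum independent set in a $2K_2$-free graph $G$. If $I$ lies on a $k$-walk, then $G$ has a spanning $k$-walk.
\end{lemma}

\begin{proof}
Let $r(v)=|N(v)\cap I|$. Among the $k$-walks containing $I$, choose $W$ to maximize $\sum_{v\in V(W)}3^{-r(v)}$. Suppose that $y\notin V(W)$, and let $Z=N(y)\cap I$. Since $I$ is maximum, $Z\neq\emptyset$. Each $x\in Z$ is visited exactly $k$ times, as otherwise we could replace one visit to $x$ with $xyx$.

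Number the visits to $Z$ by $1,\dots,k|Z|$, and let $x_i,u_i,w_i$ be the three consecutive vertices of $W$ starting at the $i$th of these visits. Then $u_i\notin I$. Also $u_iy\notin E(G)$, or else $y$ could be inserted between $x_i$ and $u_i$. For $i\neq j$, follow $W$ forward from $u_i$ to $x_j$, pass through $y$ to $x_i$, and follow $W$ backward to $u_j$. This gives a walk
\[
P_{ij}=u_iw_i\dots x_j\,y\,x_i\dots w_ju_j
\]
consisting of all visits of $W$ and one visit to $y$; here the visit to $w_i$ may be the displayed visit to $x_j$, and similarly for $w_j$ and $x_i$. By the choice of $W$, the ends of $P_{ij}$ are distinct and nonadjacent. Thus $\{y,u_1,\dots,u_{k|Z|}\}$ is an independent set of size $k|Z|+1$.

Call $u_i$ {\em bad} if it has a neighbor $s\in I-Z$. In that case, for each $x\in Z$ the edges $u_is$ and $yx$ can be joined only by $u_ix$. Hence $r(u_i)\geq r(y)+1$.

Suppose that $u_i$ and $u_j$ are both bad, where $i\neq j$. Either $w_i=w_j$, or the edges $u_iw_i$ and $u_jw_j$ are disjoint and joined. In both cases $G$ contains one of $u_iw_j$, $w_iu_j$ and $w_iw_j$. So after omitting the first visit of $P_{ij}$, its last visit, or both, we can close it into a $k$-walk. This walk contains $y$ and $V(W)-\{u_i,u_j\}$, and in particular contains $I$. Since $3^{-r(y)}>2\cdot3^{-r(y)-1}$, it contradicts the choice of $W$.

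So at most one $u_i$ is bad. The other vertices $u_i$, together with $y$ and $I-Z$, form an independent set of size at least $k|Z|+|I|-|Z|>|I|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{walk}]
We may assume that $G$ is noncomplete. Let $I$ be a maximum independent set, so $|I|\geq 2$. By Lemma~\ref{extendwalk}, it suffices to find a $k$-walk containing $I$.

By~\eqref{expand}, Lemma~\ref{weights} applies with $a=2k+1$ and $b=2k^2$. Root each component of the resulting weighted forest at a vertex outside $I$. We build a multigraph $F$ by choosing two edges at each $s\in I$ as follows.
\begin{enumerate}[label={\rm (F\arabic*)}]
\item\label{F1} If $s$ has no child, take two copies of the edge to its parent. This edge has weight $2k+1$.
\item\label{F2} If $s$ has at least two children, take the edges to two of them.
\item\label{F3} If $s$ has one child and the edge to its parent has weight at least $k$, take both edges at $s$.
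\item\label{F4} Otherwise, take two copies of the edge to the only child of $s$. This edge has weight at least $k+2$.
\end{enumerate}

\begin{claim}\label{spare}
Every vertex $z\notin I$ has $d_F(z)\leq2k$. If equality holds, then some child of $z$ is of type~\ref{F3}.
\end{claim}

\begin{proof}
Let $z$ have $p$ children of type~\ref{F1} and $q$ children of type~\ref{F3}. Let $e\in\{0,1,2\}$ be the number of edges of $F$ between $z$ and its parent. Then $d_F(z)=2p+q+e$. Summing the weights at $z$ gives
\begin{equation}\label{load}
k(2p+q)+p+\beta_e\leq 2k^2,\qquad\text{where }\beta_0=0,\quad \beta_1=1,\quad \beta_2=k+2.
\end{equation}
For each value of $e$, this implies $2p+q\leq 2k-e$, that is, $d_F(z)\leq 2k$. Suppose that $d_F(z)=2k$ and $q=0$. Then $(p,e)$ is $(k,0)$ or $(k-1,2)$. The left side of~\eqref{load} equals $2k^2+k$ in the first case and $2k^2+1$ in the second, a contradiction.
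\end{proof}

Consider a component of $F$ that has an edge. Among its vertices outside $I$, choose $z$ farthest from the root. A child of $z$ of type~\ref{F3} would connect $z$ in $F$ to a vertex outside $I$ that is farther still. So $d_F(z)<2k$ by Claim~\ref{spare}.

If all degrees in this component are even, then $d_F(z)\leq2k-2$, and we take an Euler tour of the component, regarded as a walk that starts and ends at $z$. Otherwise we partition the edges of the component into walks such that each vertex of odd degree is an end of exactly one walk and no other vertex is an end. Do this for all components.

The resulting walks alternate between $V(G)-I$ and $I$ and have their ends outside $I$. Together they visit each vertex of $I$ once and each other vertex at most $k$ times. Lemma~\ref{link} now gives a $k$-walk containing $I$.
\end{proof}

\bigskip
{\bf Concluding remarks.}
Together with~\cite{CFL}, Theorems~\ref{main} and~\ref{walk} determine the toughness thresholds for spanning $k$-trails and $k$-walks in $2K_2$-free graphs for all $k\geq1$. By Remark~\ref{sharp}, these are also the thresholds for split graphs. Our arguments do not determine the thresholds for general graphs. For $2$-walks the general threshold is larger than $5/8$, since Ellingham and Zha~\cite{EZ} found graphs with toughness approaching $17/24$ and no spanning $2$-walk.

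One natural case remains within the class. If the prism $G\,\square\,K_2$ is hamiltonian, then $G$ has a spanning $2$-walk. Mou and Pasechnik~\cite{MP} showed that toughness greater than $1$ makes the prism over a $2K_2$-free graph hamiltonian. So the threshold for this property lies between $5/8$ and $1$. What is its exact value?

\end{document}
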